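\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\title{Fourier transforms vanishing on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fourier restriction, Stein--Tomas theorem, Helmholtz equation, almost orthogonality, Strichartz estimate}
\subjclass{42B10, 42B15, 35J05}

\begin{document}

\begin{abstract}
We prove that $|1-|\xi|^2|^{-1/2}\widehat f\in L^2(\R^n)$, $n\ge2$, whenever $f\in L^{(2n+2)/(n+3)}(\R^n)$ and $\widehat f$ vanishes on the unit sphere. This answers a question of M.~Goldberg. We also prove the corresponding estimate for every order of vanishing, at the sharp Lebesgue exponent.
\end{abstract}

\maketitle

\section{Introduction}

In his work on scattering theory, Agmon [A] showed that if $f$ lies in a suitable weighted $L^2$ space and $\widehat f$ vanishes on the unit sphere $S\subset\R^n$, then $\widehat f$ can be divided by $1-|\xi|^2$ at the cost of one power of the weight. For translation invariant spaces, the trace of $\widehat f$ is provided by the Stein--Tomas theorem [T], [S, Chapter IX]:
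$$\|\widehat f\|_{L^2(S)}\le C\|f\|_p,\qquad 1\le p\le \frac{2n+2}{n+3}.$$
It is then natural to ask which powers of $|1-|\xi|^2|$ divide $\widehat f$ in $L^2$. Throughout, $n\ge2$ and
$$p_\alpha=\frac{2n+2}{n+1+4\alpha},\qquad 0\le\alpha\le\frac{n+1}4 .$$
Thus $p_{1/2}$ is the Stein--Tomas exponent. The inequality in question is
\begin{equation}\label{main}
\int_{\R^n}\frac{|\widehat f(\xi)|^2}{|1-|\xi|^2|^{2\alpha}}\,d\xi\le C\|f\|_{p_\alpha}^2 .
\end{equation}
Bak, McMichael and Oberlin [BMO] proved part (i) of the following theorem, and Goldberg [G] proved part (ii).

\begin{theoremA}
Let $f\in L^{p_\alpha}(\R^n)$. Then \eqref{main} holds
\begin{itemize}
\item[(i)] if $0\le\alpha<1/2$;
\item[(ii)] if $1/2<\alpha<3/2$ and $\widehat f|_S=0$.
\end{itemize}
\end{theoremA}

The value $\alpha=1/2$ is missing. In [GOPSS, Problem 4], Goldberg asked whether there is an $f\in L^{p_{1/2}}(\R^n)$ with $\widehat f|_S=0$ and $|1-|\xi|^2|^{-1/2}\widehat f\notin L^2$. He pointed out that the analogous question for $n=1$ has such examples. To our knowledge the problem has remained open.

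The same difficulty returns at $\alpha=3/2,5/2,\dots$. At these values, as at $1/2$, the family of distributions $|t|^{-2\alpha}$ has a pole. Goldberg and Stolyarov [GS] obtained the trace theorem at these exponents: if $f$ is a Schwartz function and the derivatives of $\widehat f$ of order less than $k$ vanish on $S$, then $\|\nabla^k\widehat f\|_{L^2(S)}\le C\|f\|_{p_{k+1/2}}$. Such a bound controls each dyadic shell around $S$, whereas \eqref{main} asks for the sum over all the shells.

We show that the function in Goldberg's problem does not exist, and that nothing is lost at any half-integer. Put
$$\omega_f(\delta)=\Big(\int_{||\xi|-1|<\delta}|\widehat f(\xi)|^2\,d\xi\Big)^{1/2}.$$
We say that $\widehat f$ \emph{vanishes to order $k$ on $S$} if $\omega_f(\delta)=o(\delta^{k+1/2})$ as $\delta\to0$. For smooth $\widehat f$, this says that all derivatives of order at most $k$ vanish on $S$. For $k=0$ and $f\in L^p$, $1\le p\le p_{1/2}$, it says that the Stein--Tomas trace of $\widehat f$ is zero. Indeed, the seminorms $\omega_f(\delta)/\sqrt{2\delta}$, $\delta<1/2$, are uniformly bounded on $L^p$, and they tend to $\|\widehat f\|_{L^2(S)}$ on Schwartz functions.

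\begin{theorem}\label{t1}
Let $1/2\le\alpha\le(n+1)/4$, $k=\lfloor\alpha-1/2\rfloor$ and $f\in L^{p_\alpha}(\R^n)$. The left side of \eqref{main} is finite if and only if $\widehat f$ vanishes to order $k$ on $S$. In that case \eqref{main} holds with $C=C(n,\alpha)$.
\end{theorem}

The case $\alpha=1/2$ settles Goldberg's problem. When $p_\alpha>1$, the shells can be summed with an exponent smaller than $2$. This also strengthens Theorem A(ii).

\begin{theorem}\label{t2}
Let $1/2\le\alpha<(n+1)/4$ and $p=p_\alpha$. If $f\in L^p(\R^n)$ and $\widehat f$ vanishes to order $\lfloor\alpha-1/2\rfloor$ on $S$, then
\begin{equation}\label{shell}
\Big\|\big(2^{j\alpha}\omega_f(2^{-j})\big)_{j\ge0}\Big\|_{\ell^p}\le C\|f\|_p .
\end{equation}
Here $\ell^p$ cannot be replaced by $\ell^\theta$ with $\theta<p$. Neither \eqref{main} nor \eqref{shell} holds with a larger Lebesgue exponent on the right.
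\end{theorem}

The method applies to evolution equations as well. For a constant coefficient operator $L$, let $|L|^{1/2}$ be the multiplier given by the square root of the modulus of its symbol.

\begin{theorem}\label{t3}
Let either
\begin{itemize}
\item[(a)] $L=\Delta+1$ on $\R^n$ and $Y=L^{(2n+2)/(n-1)}(\R^n)$, or
\item[(b)] $L=i\partial_t+\Delta$ on $\R\times\R^n$ and $Y=L^q_tL^r_x$, where $2<q,r<\infty$ and $2/q+n/r=n/2$.
\end{itemize}
Then every Schwartz function $u$ satisfies
\begin{equation}\label{energy}
\big\||L|^{1/2}u\big\|_2\le C\|Lu\|_{Y'},
\end{equation}
and there is a $v\in Y$ with $Lv=0$ such that
\begin{equation}\label{poin}
\|u-v\|_Y\le C\big\||L|^{1/2}u\big\|_2 .
\end{equation}
\end{theorem}

In case (b), the right side of \eqref{poin} is the norm of the homogeneous Bourgain space $\dot X^{0,1/2}$. This space does not embed in $Y$, since by duality $|L|^{-1/2}f$ would then lie in $L^2$ for every Schwartz function $f$. Theorem \ref{t3} says that subtracting one free solution restores the embedding.

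We now describe the proof. After a piece of $S$ is flattened, $f$ becomes a function $F$ of one real variable with values in a Hilbert space. All that we use about $F$ is that $\langle F(x),F(y)\rangle$ decays as $x$ and $y$ separate. This is the usual $TT^*$ argument for Strichartz estimates. For a kernel $K$, write
$$K[F,G]=\iint K(x,y)\langle F(x),G(y)\rangle\,dx\,dy .$$
The mass of $\widehat F$ in $|\tau|<1/\lambda$ is controlled by $\Gamma[F,F]$, where $\Gamma(x,y)=e^{-(x-y)^2/\lambda^2}$. If $\widehat F(0)=0$, we may replace $\Gamma$ by $\Gamma-1$, which is small near the diagonal. This is enough for $1/2<\alpha<3/2$. It is a form of the observation in [G] and [GS] that $\|\widehat f\|^2_{L^2(rS)}$ is a smoother function of $r$ than one would expect.

At $\alpha=1/2$ the kernel $\Gamma-1$ is not small far from the diagonal, and the sum over dyadic $\lambda$ diverges. We therefore split $F$ into a concentrated part and a diffuse part, and subtract $1$ only for the first. The two parts have opposite integrals and are almost orthogonal, so both integrals are small. Almost orthogonality of this kind appears in the endpoint arguments of Keel and Tao [KT] and of Bak and Seeger [BS].

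For $\alpha\ge3/2$ we also localize in $x$, and subtract a two-point Taylor polynomial of Hermite's type. This gives a linear recurrence between consecutive scales. The recurrence is resonant in $L^2$ when $\alpha$ is a half-integer, but it can be solved in $L^\rho$ for suitable $\rho<2$.

The outcome is the following lemma, in which $H$ is a separable Hilbert space.

\begin{lemma}\label{key}
Let $1\le p<2$ and $s\ge0$, with $(p,s)\ne(1,0)$, and let $k=\lfloor s\rfloor$. Suppose that $F\in L^p(\R;H)$ and $0\le\phi\in L^p(\R)$ satisfy
\begin{equation}\label{decay}
|\langle F(x),F(y)\rangle|\le\phi(x)\phi(y)|x-y|^{-2s-2/p'}\quad\text{a.e.},
\end{equation}
\begin{equation}\label{vanish}
\int_{|\tau|<\delta}\|\widehat F(\tau)\|^2\,d\tau=o(\delta^{2k+1})\quad\text{as }\delta\to0 .
\end{equation}
Put
$$A_j=2^{j(s+1/2)}\Big(\int_{|\tau|<2^{-j}}\|\widehat F(\tau)\|^2\,d\tau\Big)^{1/2},\qquad j\in\mathbb Z .$$
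Then $\|(A_j)\|_{\ell^\theta}\le C(p,s)\|\phi\|_p$, where $\theta=p$ if $p>1$ and $\theta=2$ if $p=1$.
\end{lemma}

Lemma \ref{key} is proved in Section 2, and the theorems are deduced from it in Section 3. We use the convention $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. The Hausdorff--Young inequality is valid for $H$-valued functions, so $\widehat F\in L^{p'}(\R;H)$.

\section{Proof of Lemma \ref{key}}

We need two auxiliary lemmas. The first identifies the kernels that may be subtracted.

\begin{lemma}\label{null}
Let $F$ be as in Lemma \ref{key}.
\begin{itemize}
\item[(i)] If $\psi\in C_c^\infty(\R)$ and $z\in\R$, then $\big\|\int\psi(\frac{x-z}\lambda)F(x)\,dx\big\|=o(\lambda^{-k})$ as $\lambda\to\infty$.
\item[(ii)] If $m$ is bounded with compact support and $a\in\{0,\dots,k\}$, then
$$\iint m(x)\,y^a\langle F(x),F(y)\rangle\,dx\,dy=0,$$
and the integral converges absolutely.
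\end{itemize}
\end{lemma}

\begin{proof}
Let $h(\delta)=\delta^{-k-1}\int_{|\tau|<\delta}\|\widehat F\|$. By \eqref{vanish} and the Cauchy--Schwarz inequality, $h(\delta)\to0$ as $\delta\to0$. Since $\widehat F\in L^{p'}$, the function $h$ is bounded on $(0,\infty)$. The norm in (i) is at most
$$C\lambda\int|\widehat\psi(-\lambda\tau)|\,\|\widehat F(\tau)\|\,d\tau\le C\lambda^{-k}\sum_{i\ge0}2^{-i}h(2^i/\lambda),$$
and (i) follows by dominated convergence.

In (ii), the integral over bounded $y$ converges because $F$ is locally integrable. For large $|y|$, \eqref{decay} and $a\le 2s$ bound the integrand by $C|m(x)|\phi(x)\phi(y)|y|^{-2/p'}$, which is integrable there. Take $\psi_0\in C_c^\infty$ with $\psi_0(0)=1$, and put $\psi(y)=y^a\psi_0(y)$. The integral is the limit of
$$\lambda^a\Big\langle\int mF,\ \int\psi(y/\lambda)F(y)\,dy\Big\rangle$$
as $\lambda\to\infty$, and this limit is zero by (i).
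\end{proof}

The second lemma is algebraic. For an integer $e\ge0$, define
$$D_eK(x,y)=2^eK(x/2,y/2)-K(x,y).$$

\begin{lemma}\label{taylor}
Let $k\ge1$ and $N\in\{2k,2k+1\}$. Let $K_0$ be smooth with compact support in $(-2^{-N},2^{-N})^2$, and put $K=D_0D_1\cdots D_{N-1}K_0$. There are $g_a,h_a\in C_c^\infty(-1,1)$ such that
\begin{equation}\label{split}
K(x,y)=\sum_{a=0}^k\big(g_a(x)+h_a(y)\big)(y-x)^a+R(x,y),
\end{equation}
where
$$|R(x,y)|\le C\min\big(|x-y|^{N+1},|x-y|^k\big),$$
and $R(x,y)=0$ unless $|x|<1$ or $|y|<1$.
\end{lemma}

\begin{proof}
The kernel $K$ has compact support in $(-1,1)^2$. By Taylor's formula,
$$K(x,y)=\sum_{c=0}^N\frac{q_c(x)}{c!}(y-x)^c+O(|x-y|^{N+1}),\qquad q_c(x)=(\partial_y^cK)(x,x).$$
Applying $D_e$ to any kernel multiplies the corresponding moment $\int x^dq_c(x)\,dx$ by $2^{e+d+1-c}-1$. If $0\le d<c\le N$, this factor is zero for $e=c-d-1\in\{0,\dots,N-1\}$. Hence the moments of $q_c$ of order less than $c$ vanish, and $q_c=\psi_c^{(c)}$ for some $\psi_c\in C_c^\infty(-1,1)$.

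The terms with $c\le k$ already have the required form. Fix $c$ with $k<c\le N$, and put $t_l=\psi_c^{(l)}(x)(y-x)^l/l!$. For $0\le a\le k$,
$$\psi_c^{(a)}(y)(y-x)^a=\sum_{l=a}^{2k+1}l(l-1)\cdots(l-a+1)\,t_l+O(|x-y|^{2k+2}).$$
The square matrix $[\,l(l-1)\cdots(l-a+1)\,]$, with $0\le a\le k$ and $k<l\le2k+1$, is invertible, because its row $a$ is a polynomial in $l$ of degree exactly $a$. So $t_c$ is a linear combination of the left sides and of $t_0,\dots,t_k$, up to an error $O(|x-y|^{2k+2})$.

This gives \eqref{split} with $R=O(|x-y|^{N+1})$. The bound $R=O(|x-y|^k)$ for $|x-y|\ge1$ and the statement on the support follow from \eqref{split} itself.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
We may assume that $\|\phi\|_p=1$. Write $\lambda=2^j$.

When $p>1$, fix a small $\varepsilon>0$ depending only on $p$ and $s$. Define $r_0,r_1$ by $1/r_0=1/p+\varepsilon$ and $1/r_1=1/p-\varepsilon$, so that $1<r_0<p<r_1<2$. Put
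$$E_j=\inf\big\{\lambda^{-\varepsilon}\|\phi_0\|_{r_0}+\lambda^{\varepsilon}\|\phi_1\|_{r_1}:\ \phi=\phi_0+\phi_1,\ \phi_0,\phi_1\ge0\big\}.$$
This is $t^{-1/2}$ times the $K$-functional of $\phi$ at $t=\lambda^{2\varepsilon}$. Since $(L^{r_0},L^{r_1})_{1/2,p}=L^p$ [BL, Theorem 5.2.1],
\begin{equation}\label{E}
\|(E_j)\|_{\ell^p}\le C .
\end{equation}
We shall use Young's inequality in the form
\begin{equation}\label{young}
\iint w(x-y)u(x)v(y)\,dx\,dy\le\|w\|_t\|u\|_a\|v\|_b,\qquad \frac1t=\frac1{a'}+\frac1{b'}\le1 .
\end{equation}

For $s<1$ we work with $\Gamma(x,y)=e^{-(x-y)^2/\lambda^2}$. For every $G\in L^p(\R;H)$,
$$\Gamma[G,G]=\frac{\lambda}{2\sqrt\pi}\int e^{-\lambda^2\tau^2/4}\|\widehat G(\tau)\|^2\,d\tau .$$
Thus the form $\Gamma$ is positive semidefinite, and $A_j^2\le C\lambda^{2s}\Gamma[F,F]$.

The function $\langle F(x),F(y)\rangle$ is integrable on $\R^2$. If $s=0$, this follows from \eqref{decay} and the Hardy--Littlewood--Sobolev inequality. If $s>0$, it follows from \eqref{young}, using $F\in L^p$ for $|x-y|\le1$ and \eqref{decay} for $|x-y|>1$. Lemma \ref{null}(ii) and dominated convergence now give
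\begin{equation}\label{zero}
1[mF,F]=0\qquad\text{for every bounded }m .
\end{equation}

\medskip
\noindent\emph{Case 1: $s=0$.} Here $p>1$. Given a decomposition $\phi=\phi_0+\phi_1$ as above, let $F_0=(\phi_0/\phi)F$, with $0/0=0$, and let $F_1=F-F_0$. Then
$$|\langle F_a(x),F_b(y)\rangle|\le\phi_a(x)\phi_b(y)|x-y|^{-2/p'},\qquad a,b\in\{0,1\}.$$
By \eqref{zero}, $1[F_0,F_0]=-1[F_0,F_1]$. Hence
$$\tfrac12\Gamma[F,F]\le\Gamma[F_0,F_0]+\Gamma[F_1,F_1]=(\Gamma-1)[F_0,F_0]-1[F_0,F_1]+\Gamma[F_1,F_1].$$
We estimate the three terms in turn.

Since $r_0'>p'$, the function $(1-e^{-u^2/\lambda^2})|u|^{-2/p'}$ lies in $L^{r_0'/2}$, with norm $C\lambda^{-2\varepsilon}$. By \eqref{young},
$$|(\Gamma-1)[F_0,F_0]|\le C\lambda^{-2\varepsilon}\|\phi_0\|_{r_0}^2 .$$
Since $1/r_0+1/r_1+2/p'=2$, the Hardy--Littlewood--Sobolev inequality gives
$$|1[F_0,F_1]|\le C\|\phi_0\|_{r_0}\|\phi_1\|_{r_1}.$$
Since $r_1'<p'$, the function $e^{-u^2/\lambda^2}|u|^{-2/p'}$ lies in $L^{r_1'/2}$, with norm $C\lambda^{2\varepsilon}$. Therefore
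$$\Gamma[F_1,F_1]\le C\lambda^{2\varepsilon}\|\phi_1\|_{r_1}^2 .$$
Taking the infimum over decompositions, we get $A_j\le CE_j$, and \eqref{E} finishes this case.

\medskip
\noindent\emph{Case 2: $0<s<1$.} By \eqref{zero} and \eqref{decay},
$$A_j^2\le C\lambda^{2s}|(\Gamma-1)[F,F]|\le C\lambda^{-2/p'}\iint w\Big(\frac{x-y}\lambda\Big)\phi(x)\phi(y)\,dx\,dy,$$
where $w(u)=\min(1,u^2)|u|^{-2s-2/p'}$.

If $p=1$, then $\sum_jw(2^{-j}u)\le C$, and so $\sum_jA_j^2\le C$. If $p>1$, take $\varepsilon<\min(s,1-s)$. Then $w\in L^t$ for $|1/t-2/p'|\le2\varepsilon$. Applying \eqref{young} to the four products $\phi_a(x)\phi_b(y)$ gives $A_j\le CE_j$.

\medskip
\noindent\emph{Case 3: $s\ge1$.} Let $N=\lfloor2s\rfloor$, so that $N\in\{2k,2k+1\}$ and
\begin{equation}\label{gaps}
N+1-2s>0,\qquad 2s-k\ge1 .
\end{equation}
Choose $\rho\in(p,2)$ such that
$$\nu:=2s-2/\rho\notin\mathbb Z .$$
If $p>1$, take $\varepsilon$ so small that $r_1\le\rho$ and $2\varepsilon<N+1-2s$. For $K\in C_c^\infty(\R^2)$, put
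$$b^K_j(z)=\iint K\Big(\frac{x-z}{2^j},\frac{y-z}{2^j}\Big)\langle F(x),F(y)\rangle\,dx\,dy,\qquad B_j(K)=2^{j\nu}\|b_j^K\|_{L^{\rho/2}(\R)} .$$
Call $K$ \emph{good} if $\|(B_j(K))\|_{\ell^{\theta/2}}\le C$, with $C$ independent of $F$ and $\phi$.

Fix $\chi\in C_c^\infty(-2^{-N},2^{-N})$ with $\chi\ge0$ and $\int\chi=1$, and let $K_0(x,y)=\chi(x)\chi(y)$. It is enough to prove that $K_0$ is good. To see this, note that $b_j^{K_0}(z)=\|u_j(z)\|^2$, where $u_j(z)=\int\chi(\frac{x-z}\lambda)F(x)\,dx$. We have $\widehat{u_j}(\tau)=\lambda\widehat\chi(-\lambda\tau)\widehat F(\tau)$, and $|\widehat\chi|\ge\cos1$ on $[-1,1]$. The inequalities of H\"older and Hausdorff--Young give
$$\lambda\Big(\int_{|\tau|<1/\lambda}\|\widehat F\|^2\Big)^{1/2}\le C\lambda^{1/2-1/\rho}\|u_j\|_\rho .$$
This says that $A_j^2\le CB_j(K_0)$.

\smallskip
\noindent\emph{Step 1. The kernel $K=D_0\cdots D_{N-1}K_0$ is good.} Insert \eqref{split} in the definition of $b_j^K$. The terms containing $g_a$ contribute zero by Lemma \ref{null}(ii). So do the terms containing $h_a$, by Hermitian symmetry. Only $R$ remains. Put
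$$\psi(x)=\lambda^{1/p}\phi(\lambda x),\qquad w(u)=\min(|u|^{N+1},|u|^k)\,|u|^{-2s-2/p'},$$
$$M(z)=\int_{|x-z|<1}\int_{\R}w(x-y)\psi(x)\psi(y)\,dy\,dx .$$
By \eqref{decay}, the bounds on $R$ and a change of variables, $|b_j^K(z)|\le C\lambda^{-2s}M(z/\lambda)$. Hence
\begin{equation}\label{BM}
B_j(K)\le C\|M\|_{\rho/2}.
\end{equation}

Suppose first that $p>1$, and let $\Phi(z)=\|\psi\|_{L^{r_0}(z-2,z+2)}$. For $1\le r\le\rho$ and any $\eta\in L^r$, the function $z\mapsto\|\eta\|_{L^r(z-2,z+2)}$ has norm at most $C\|\eta\|_r$ in both $L^r$ and $L^\infty$, and hence in $L^\rho$. Apply this to the rescaled functions $\phi_0$ and $\phi_1$, using H\"older's inequality on $(z-2,z+2)$ for the second. We obtain $\|\Phi\|_\rho\le CE_j$.

Since $2\varepsilon<N+1-2s$, we have $w\in L^{r_0'/2}(-1,1)$. By \eqref{young}, the part of $M(z)$ with $|x-y|\le1$ is at most $C\Phi(z)^2$. In the other part, \eqref{gaps} gives $w(x-y)\le Cv(y-z)$, where $v(u)=(1+|u|)^{-1-2/p'}$. That part is therefore at most $C\Phi(z)\,(v*\Phi)(z)$. As $v\in L^1$, H\"older's inequality yields
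$$\|M\|_{\rho/2}\le C\|\Phi\|_\rho^2\le CE_j^2 .$$
By \eqref{E} and \eqref{BM}, $K$ is good.

Suppose now that $p=1$. Let $\beta=2/\rho-1\in(0,1)$, and choose $\gamma>1$ with $\beta\gamma<1$. Put
$$W(z)=\int(1+|y-z|)^{-\gamma}\psi(y)\,dy,\qquad \mu(x,y)=\int_{|t-x|\le|y-x|}\phi(t)\,dt .$$
Then $\|W\|_1\le C$, and $W(z)\ge(2+|x-y|)^{-\gamma}\mu(\lambda x,\lambda y)$ whenever $|x-z|<1$. By H\"older's inequality,
$$\|M\|_{\rho/2}\le\|W\|_1^\beta\,\|MW^{-\beta}\|_1\le C\iint\widetilde w\Big(\frac{x-y}\lambda\Big)\frac{\phi(x)\phi(y)}{\mu(x,y)^\beta}\,dx\,dy,$$
where $\widetilde w(u)=w(u)(2+|u|)^{\beta\gamma}$. By \eqref{gaps}, $\widetilde w$ decays like a power at both $0$ and $\infty$, so $\sum_j\widetilde w(2^{-j}u)\le C$. For fixed $x$, the function $\mu(x,\cdot)$ is uniformly distributed on $[0,1]$ under the probability measure $\phi(y)\,dy$. Thus $\int\phi(y)\mu(x,y)^{-\beta}dy=1/(1-\beta)$. Summing \eqref{BM} over $j$ gives $\sum_jB_j(K)\le C$, and again $K$ is good.

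\smallskip
\noindent\emph{Step 2. Let $K$ be a finite linear combination of dyadic dilates of $K_0$, and let $0\le e\le N-1$. If $D_eK$ is good, then so is $K$.} We have
$$b_j^{D_eK}=2^eb_{j+1}^K-b_j^K .$$
Fix $z$. By Lemma \ref{null}(i), $b_j^K(z)=o(2^{-2kj})$ as $j\to+\infty$. Since $F$ is locally integrable, $b_j^K(z)\to0$ as $j\to-\infty$. As $0\le e\le2k$, both of the telescoping identities
$$b_j^K=-\sum_{i\ge0}2^{ie}b_{j+i}^{D_eK},\qquad b_j^K=\sum_{i<0}2^{ie}b_{j+i}^{D_eK}$$
hold pointwise. Use the first if $e<\nu$ and the second if $e>\nu$; the case $e=\nu$ does not occur. Since $\rho/2<1$, we get
$$B_j(K)^{\rho/2}\le\sum_{i\in\mathbb Z}2^{-|i||e-\nu|\rho/2}\,B_{j+i}(D_eK)^{\rho/2}.$$
Convolution with an exponentially decaying sequence is bounded on $\ell^t$ for every $t>0$. Taking $t=\theta/\rho$ shows that $K$ is good.

\smallskip
Starting from Step 1 and applying Step 2 a total of $N$ times, we conclude that $K_0$ is good. This proves the lemma.
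\end{proof}

\section{Proofs of Theorems \ref{t1}, \ref{t2} and \ref{t3}}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
Put $p=p_\alpha$, $s=\alpha-1/2$ and $k=\lfloor s\rfloor$. Since $n\ge2$, we have $(p,s)\ne(1,0)$. Let $\theta$ be as in Lemma \ref{key}.

If the left side of \eqref{main} is finite, then $\omega_f(\delta)=o(\delta^\alpha)$, so $\widehat f$ vanishes to order $k$ on $S$. Assume conversely that it does. We claim that
\begin{equation}\label{claim}
\Big\|\big(2^{j\alpha}\omega_f(2^{-j})\big)_{j\ge0}\Big\|_{\ell^\theta}\le C\|f\|_p .
\end{equation}
The terms with $j\le2$ are controlled by the Hausdorff--Young inequality. For the others, take finitely many smooth functions $\zeta$ whose sum is $1$ on $\{||\xi|-1|\le1/8\}$, each supported in a ball of radius $1/4$ centered on $S$. It suffices to prove \eqref{claim} with $\omega_f$ replaced by $\omega_g$, where $\widehat g=\zeta\widehat f$. We have $\|g\|_p\le C\|f\|_p$, and $\widehat g$ vanishes to order $k$ on $S$. After a rotation, the center of the ball is $(0,\dots,0,1)$.

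Write $\xi=(\xi',\xi_n)$, and let $\varphi(\xi')=\sqrt{1-|\xi'|^2}$. Take $H=L^2(\{|\xi'|\le1/4\})$, and define
$$F(t)(\xi')=e^{-it\varphi(\xi')}\int_{\R^{n-1}}e^{-ix'\cdot\xi'}g(x',t)\,dx' .$$
By the Hausdorff--Young inequality in $x'$, $F\in L^p(\R;H)$. Moreover,
$$\widehat F(\tau)(\xi')=\widehat g\big(\xi',\varphi(\xi')+\tau\big).$$
On the support of $\zeta$, the number $\tau=\xi_n-\varphi(\xi')$ satisfies $|\tau|/2\le||\xi|-1|\le2|\tau|$. Hence \eqref{vanish} holds, and $2^{j\alpha}\omega_g(2^{-j})\le CA_{j-1}$.

It remains to check \eqref{decay}. Let $\eta$ be smooth, equal to $1$ on $\{|\xi'|\le1/4\}$ and supported in $\{|\xi'|\le1/2\}$. Let $U(t)$ be the operator on $\R^{n-1}$ with multiplier $\eta e^{-it\varphi}$. Then
$$\langle F(t),F(t')\rangle=(2\pi)^{n-1}\big\langle U(t-t')g(\cdot,t),\,g(\cdot,t')\big\rangle .$$
The Hessian of $\varphi$ is nondegenerate, so stationary phase [S, Chapter VIII] gives $\|U(t)\|_{1\to\infty}\le C|t|^{-(n-1)/2}$. Interpolating with the $L^2$ bound, we get $\|U(t)\|_{p\to p'}\le C|t|^{-(n-1)(1/p-1/2)}$. For $p=p_\alpha$,
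$$(n-1)\Big(\frac1p-\frac12\Big)=2\alpha\,\frac{n-1}{n+1}=2s+\frac2{p'} .$$
Thus \eqref{decay} holds with $\phi(t)=C\|g(\cdot,t)\|_{L^p(\R^{n-1})}$, and Lemma \ref{key} gives \eqref{claim}. For $p>1$ this is \eqref{shell}.

Since $\theta\le2$, \eqref{claim} also gives
$$\int_{|\xi|<2}\frac{|\widehat f(\xi)|^2}{|1-|\xi|^2|^{2\alpha}}\,d\xi\le C\sum_{j\ge0}2^{2j\alpha}\omega_f(2^{-j})^2\le C\|f\|_p^2 .$$
By H\"older's inequality, the integral over $|\xi|\ge2$ is at most
$$C\|\widehat f\|_{p'}^2\Big(\int_{|\xi|\ge2}|\xi|^{-n-1}d\xi\Big)^{4\alpha/(n+1)}\le C\|f\|_p^2 .$$
This proves Theorem \ref{t1}.

For sharpness we use Knapp's example. Let $h\ne0$ be smooth, with compact support in $\{|\xi'|<1/10,\ 0.6<\xi_n<0.9\}$. For $\delta=2^{-j}$, $j\ge1$, put
$$\widehat{f_j}(\xi)=\delta^{\alpha-(n+1)/4}\,h\Big(\frac{\xi'}{\sqrt\delta},\frac{\xi_n-1}\delta\Big).$$
Then $\widehat{f_j}$ is supported in $\{\delta/2<|\xi|-1<\delta\}$. Both $\delta^{-\alpha}\|\widehat{f_j}\|_2$ and $\|f_j\|_p$ are independent of $j$, while $\|f_j\|_r\to0$ for every $r>p$. So the Lebesgue exponent cannot be raised.

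Finally, let $f=\sum_{j=1}^Jf_j(\cdot-x_j)$, with the points $x_j$ so far apart that $\|f\|_p\le CJ^{1/p}$. The Fourier supports of the summands are disjoint, so $2^{j\alpha}\omega_f(2^{-j})\ge c>0$ for $1\le j\le J$. An $\ell^\theta$ estimate therefore forces $J^{1/\theta}\le CJ^{1/p}$ for all $J$, that is, $\theta\ge p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
In case (a), \eqref{energy} is Theorem \ref{t1} with $\alpha=1/2$ and $f=Lu$.

In case (b), take $H=L^2(\R^n)$, and put
$$G(t)=e^{-it\Delta}u(t),\qquad F(t)=iG'(t)=e^{-it\Delta}Lu(t).$$
Then $\widehat F(\tau)=-\tau\widehat G(\tau)$ and $\widehat G$ is bounded, so \eqref{vanish} holds with $k=0$. The dispersive estimate $\|e^{it\Delta}\|_{r'\to r}\le C|t|^{-2/q}$ gives \eqref{decay} with $s=0$, $p=q'$ and $\phi(t)=C\|Lu(t)\|_{r'}$. By Plancherel's theorem and Lemma \ref{key},
$$\big\||L|^{1/2}u\big\|_2^2=c\int\frac{\|\widehat F(\tau)\|^2}{|\tau|}\,d\tau\le C\sum_jA_j^2\le C\|Lu\|_{Y'}^2 .$$

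To prove \eqref{poin} in either case, let $\psi$ be a Schwartz function. By \eqref{energy} applied to $\psi$,
$$|\langle L\psi,u\rangle|\le\big\||L|^{1/2}\psi\big\|_2\,\big\||L|^{1/2}u\big\|_2\le C\|L\psi\|_{Y'}\big\||L|^{1/2}u\big\|_2 .$$
The Hahn--Banach theorem provides $w\in Y$ such that $\|w\|_Y\le C\||L|^{1/2}u\|_2$ and $\langle L\psi,w\rangle=\langle L\psi,u\rangle$ for all $\psi$. Since $L$ is symmetric, $v=u-w$ satisfies $Lv=0$ in the sense of distributions, and \eqref{poin} follows.
\end{proof}

\end{document}
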